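# 't Hooft Expansion of Nested BPS Wilson Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okuyama found that the 1/2 BPS circular Wilson loop in $\mathcal N=4$ SYM obeys a recursion in the number of holes on the worldsheet, and argued that its all-genus value is an integral transform of the planar one. We extend both statements to the connected correlators of any number of nested loops, with arbitrary areas and winding numbers. The hole recursion closes on these correlators. We also obtain the kernel of the transform in closed form, prove the conjecture on which the transform was based, and show that it converges for all complex $\lambda$ and $g_s$.

## 1. Introduction

Few quantities in string theory are known to all orders in the string coupling. For fewer still do we have a rule that generates the higher orders from the lower ones. One example is the 1/2 BPS circular Wilson loop in $U(N)$ $\mathcal N=4$ SYM. It is computed by a Gaussian matrix model [2–4], which gives [3]

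$$
W(\lambda,g)=\frac1N e^{g/2}L^1_{N-1}(-g)=e^{-g/2}\,{}_1F_1(1+N,2;g),\qquad g\equiv g_s=\frac{g_{\rm YM}^2}{4},\quad \lambda=4gN. \tag{1.1}
$$

Okuyama [1] found two properties of its expansion in holes and handles. First, the coefficients in $W=\sum_h N^h\mathcal F_h(g)$ satisfy

$$
\mathcal F_{h+1}(g)=\int_0^1dt\;2\sinh\Big(\frac g2(1-t)\Big)\mathcal F_h(gt). \tag{1.2}
$$

Second, the planar result $W_0(\lambda)=2I_1(\sqrt\lambda)/\sqrt\lambda$ determines all genera:

$$
W(\lambda,g)=e^{gH(2g\partial_\lambda)}W_0(\lambda),\qquad H(x)=\frac12\Big(\coth x-\frac1x\Big). \tag{1.3}
$$

He proposed to read (1.3) as an integral transform. The proposal rested on a conjectured integral representation of $H(x)^r$, worked out for $r\le4$. The closed form of the kernel was left open.

Much has since been learned about correlators of several coincident loops. They have been written as traces of $N\times N$ matrices [5,6] and as contour integrals [7], and their moments follow from a matrix resolvent [8]. The Toda equation in $N$ relates different ranks [9,10], and the full $1/N$ series for two loops was constructed in [6]. Recently Morozov and Okuyama [11] expressed the traces of [5] as convolutions containing one Laguerre polynomial for each matrix in the trace. Two non-coincident loops were treated in [12]. As far as we know, neither the kernel of (1.3) nor an analogue of (1.2) for several loops has been given.

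In this paper we obtain both, for any number of nested loops which need not coincide. In section 2 we reduce every connected correlator to an $N$-independent integral of the single loop (1.1). In section 3 we derive a closed recursion in the number of holes, (3.4)–(3.5), whose simplest case is (1.2). In section 4 we find the kernel (4.3), prove the conjecture of [1], and write every correlator as a convergent transform (4.10) of $W_0$. Section 5 discusses the results, and the appendices contain the longer derivations.

## 2. Genus Expansion of Nested Wilson Loops

### 2.1. Parameters of the loops and the matrix model

Consider $n$ supersymmetric loops of the type introduced in [13], lying on a two-sphere. We call them nested if they bound an increasing sequence of discs, as latitudes do. Let $0<\sigma_1\le\dots\le\sigma_n<1$ be the fractions of the area covered by these discs, and let $k_i\ne0$ be the winding numbers. The correlators are described by a Gaussian chain of Hermitian matrices [12,14], in which loop $i$ is $\mathrm{Tr}\,e^{M_i}$ and

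$$
\big\langle (M_i)_{ab}(M_j)_{cd}\big\rangle=g\,\beta_i\alpha_j\,\delta_{ad}\delta_{bc}\quad(i\le j),\qquad \alpha_i=2k_i(1-\sigma_i),\quad \beta_i=2k_i\sigma_i . \tag{2.1}
$$

Coincident 1/2 BPS loops have $\sigma_i=\frac12$, that is $\alpha_i=\beta_i=k_i$. For them the matrix model follows from localization [4]. For general $\sigma_i$ it is conjectural as a description of the gauge theory, though strongly supported (see [14]). All our results are statements about the model (2.1).

For a nonempty set $S$ of loops we define

$$
W_S=\frac1N\Big\langle\prod_{i\in S}\mathrm{Tr}\,e^{M_i}\Big\rangle_{\rm conn},\qquad \alpha_S=\sum_{i\in S}\alpha_i,\qquad\beta_S=\sum_{i\in S}\beta_i . \tag{2.2}
$$

By the Frobenius formula, the $W_S$ also determine the loops in all representations. We let $v_i=(\alpha_i,\beta_i)$ be arbitrary complex vectors. By Wick's theorem, $W_S$ is a power series in the $\alpha_i,\beta_i$ whose coefficients are polynomials in $N$ and $g$. An identity between such series that holds for all positive integers $N$ therefore holds for all complex $N$.

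### 2.2. Gauss decomposition

Let $a^\dagger=x$ and $a=g\partial_x$ act on the basis $x^m$, $m\ge0$, and put $D(v)=e^{\alpha a^\dagger+\beta a}$. Introduce commuting variables with $\epsilon_i^2=0$, and write $\epsilon_S=\prod_{i\in S}\epsilon_i$. The free fermion representation, recalled in appendix A, reads

$$
N\sum_S\epsilon_SW_S=\log\det\nolimits_NT,\qquad T=\big(1+\epsilon_1D(v_1)\big)\cdots\big(1+\epsilon_nD(v_n)\big). \tag{2.3}
$$

Here $\det_N$ and $\mathrm{Tr}_N$ refer to the upper left $N\times N$ block. We work with formal power series whose coefficients are band matrices, so all products are well defined. The subscripts $>0$ and $\le0$ denote the strictly upper triangular part of a matrix and the remainder.

Let $T^{(j)}$ be the product of the first $j$ factors of $T$. Write $T^{(j)}=T_-^{(j)}T_+^{(j)}$, with $T_-^{(j)}$ lower triangular and $T_+^{(j)}$ upper triangular with unit diagonal, and set

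$$
Y_l^{(j)}=T_+^{(j)}D(v_l)\big(T_+^{(j)}\big)^{-1}.
$$

With $Y=Y_j^{(j-1)}$, the relation $\epsilon_j^2=0$ gives

$$
T^{(j)}=T_-^{(j-1)}(1+\epsilon_jY)T_+^{(j-1)}=\Big[T_-^{(j-1)}(1+\epsilon_jY_{\le0})\Big]\Big[(1+\epsilon_jY_{>0})T_+^{(j-1)}\Big].
$$

The two brackets are $T^{(j)}_-$ and $T_+^{(j)}$. Since $\det_NT^{(j)}$ is the product of the first $N$ diagonal entries of $T^{(j)}_-$, we find

$$
\log\det\nolimits_NT^{(j)}=\log\det\nolimits_NT^{(j-1)}+\epsilon_j\mathrm{Tr}_NY,\qquad 
Y_l^{(j)}=Y_l^{(j-1)}+\epsilon_j\big[Y_{>0},Y_l^{(j-1)}\big]. \tag{2.4}
$$

Let $m$ be the largest element of $S$, and let $Y_S$ be the coefficient of $\epsilon_{S\setminus\{m\}}$ in $Y_m^{(m-1)}$. Then (2.4) says

$$
NW_S=\mathrm{Tr}_NY_S,\qquad Y_{\{m\}}=D(v_m),\qquad Y_S=\sum_{(I,J)}\big[(Y_I)_{>0},Y_J\big]. \tag{2.5}
$$

The sum is over the splittings $S=I\sqcup J$ in which $J$ contains $m$ and $I$ contains the second largest element of $S$.

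### 2.3. Reduction to a single loop

Each operation in (2.5) acts simply on $D(v)$. Write $v\wedge v'=\beta\alpha'-\alpha\beta'$ and $z\cdot v=(z\alpha,\beta/z)$. Then

$$
\begin{aligned}
&[D(v),D(v')]=2\sinh\Big(\frac g2\,v\wedge v'\Big)D(v+v'),\\
&D(v)_{>0}=\oint_{|z|=1/2}\frac{dz}{2\pi i(1-z)}\,D(z\cdot v),\\
&\mathrm{Tr}_ND(v)=N\,W(\alpha\beta\lambda,\alpha\beta g).
\end{aligned}\tag{2.6}
$$

The first line is the Baker–Campbell–Hausdorff formula. For the second, $v\to z\cdot v$ multiplies the $(m,l)$ entry by $z^{m-l}$, and the integral keeps exactly the negative powers of $z$. The third line is (2.3) for one loop, combined with (1.1).

To record the iteration of (2.5), we define a space $\Gamma_S$, a measure $d\nu$ on it, and functions $v,\omega_1,\dots,\omega_{|S|-1}$. For one loop, $\Gamma_{\{i\}}$ is a point of mass one and $v=v_i$. Otherwise $\Gamma_S$ is the disjoint union of the spaces $\Gamma_I\times\Gamma_J\times\{|z|=\frac12\}$ over the splittings in (2.5). At the point $(\gamma,\gamma',z)$ we set

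$$
d\nu=d\nu(\gamma)\,d\nu(\gamma')\,\frac{dz}{2\pi i(1-z)},\qquad v=z\cdot v(\gamma)+v(\gamma'). \tag{2.7}
$$

The $\omega$'s are those of $\gamma$ and $\gamma'$, together with one new function $\big(z\cdot v(\gamma)\big)\wedge v(\gamma')$. Thus $\Gamma_S$ is a finite union of tori of dimension $|S|-1$. None of these data depends on $N$ or $g$.

By induction, $Y_S=\int d\nu\prod_r2\sinh(g\omega_r/2)\,D(v)$. Let $\kappa$ be the product of the two components of $v$. Taking the trace, we obtain

$$
\boxed{\;W_S(\lambda,g)=\int_{\Gamma_S}d\nu\,\prod_{r=1}^{|S|-1}2\sinh\frac{g\omega_r}{2}\;W(\kappa\lambda,\kappa g).\;} \tag{2.8}
$$

In contrast with [11], only one Laguerre polynomial appears, whatever the number of loops.

The series

$$
W(\lambda,g)=e^{-g/2}\sum_{k\ge0}\frac{\prod_{j=1}^k(\lambda/4+jg)}{k!\,(k+1)!}
$$

is entire in $(\lambda,g)$, and it is even in $g$ by (1.3). Since $\Gamma_S$ is compact, $W_S/g^{|S|-1}$ has the same two properties and is also entire in the $v_i$. Hence both the genus expansion and the expansion in powers of $N$ converge everywhere. For a single trace, convergence of the genus expansion is known for a larger class of observables [15].

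For two coincident loops, the contour in (2.8) can be moved to $|z|=1$. This gives

$$
W_{\{1,2\}}=\int_0^{2\pi}\frac{d\theta}{2\pi}\cot\frac\theta2\,\sin(gk_1k_2\sin\theta)\,W(\kappa\lambda,\kappa g),\qquad\kappa=k_1^2+k_2^2+2k_1k_2\cos\theta. \tag{2.9}
$$

## 3. Expansion in the Number of Holes

We now expand in $N$ at fixed $g$. It is convenient to treat $W_S$ together with the auxiliary quantity $V_S=(N+1)W_S|_{N+1}-NW_S|_N$:

$$
W_S=\sum_{h\ge0}N^h\mathcal F^S_h,\qquad V_S=\sum_{h\ge0}N^h\mathcal E^S_h . \tag{3.1}
$$

As in [1], $h$ does not count the hole removed by the factor $1/N$ in (2.2). We look for a recursion among the amplitudes (3.1) themselves, without the integration variables of section 2.

Let $\nabla=\sum_i\beta_i\,\partial/\partial\alpha_i$, and let $\sum'$ denote the sum over all ordered pairs of nonempty sets with $I\sqcup J=S$. In appendix B we derive

$$
\begin{aligned}
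\Big(\nabla-\frac g2\beta_S^2\Big)V_S&=gN\beta_S^2\,W_S+\frac g2{\sum}'\beta_I\beta_J\,V_IV_J,\\
\Big(\nabla+\frac g2\beta_S^2\Big)(\alpha_SW_S)&=\beta_SV_S+g{\sum}'\alpha_I\beta_I\beta_J\,W_IV_J .
\end{aligned}\tag{3.2}
$$

These equations come from two identities of the two-dimensional Toda hierarchy [16], in Davey–Stewartson form. The related nonlinear Schrödinger structure of the one-matrix model is discussed in [17]. What matters here is that they close on Wilson loops, and that $N$ enters only as the coefficient of one term.

To integrate (3.2) we need initial data. Let $m$ be the largest element of $S$, and suppose $\beta_m\neq0$, as is the case in (2.1). Consider the flow

$$
\alpha_i\to\alpha_i-y\beta_i,\qquad 0\le y\le y_*=\frac{\alpha_m}{\beta_m}. \tag{3.3}
$$

We write $[\,\cdot\,]_y$ for this substitution. In terms of (2.1), it multiplies all $\sigma_i$ by $1+y$ and divides $g$ by $1+y$. At $y=y_*$ the last loop has shrunk to a point.

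At this endpoint $\alpha_m=0$, so every propagator (2.1) attached to $M_m$ vanishes. Hence $W_S=V_S=0$ there if $|S|\ge2$. For $|S|=1$ we have $V_S=1$ and $\alpha_SW_S=0$.

Along the flow, $\nabla=-\partial_y$. Integrating (3.2) from $y_*$ to $0$ and taking the coefficient of $N^h$, we arrive at the **hole recursion**

$$
\mathcal E^S_h=\delta_{h,0}\,\delta_{|S|,1}\,e^{g\alpha_S\beta_S/2}+g\int_0^{y_*}\!dy\,e^{g\beta_S^2y/2}\Big[\beta_S^2\mathcal F^S_{h-1}+\frac12{\sum}'\!\!\sum_{h'+h''=h}\!\!\beta_I\beta_J\,\mathcal E^I_{h'}\mathcal E^J_{h''}\Big]_y, \tag{3.4}
$$

$$
\mathcal F^S_h=\frac1{\alpha_S}\int_0^{y_*}\!dy\,e^{-g\beta_S^2y/2}\Big[\beta_S\,\mathcal E^S_h+g{\sum}'\!\!\sum_{h'+h''=h}\!\!\alpha_I\beta_I\beta_J\,\mathcal F^I_{h'}\mathcal E^J_{h''}\Big]_y, \tag{3.5}
$$

with $\mathcal F^S_{-1}=0$. The amplitudes are entire, so the case $\alpha_S=0$ follows by continuity.

Equation (3.4) uses only $\mathcal F_{h-1}^S$ and amplitudes of fewer loops with at most $h$ holes. Equation (3.5) then gives $\mathcal F_h^S$. Together they determine every amplitude, exactly in $g$, with no further input.

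To compare with (1.2), insert (3.4) into (3.5) and exchange the two integrations:

$$
\boxed{\;\mathcal F^S_{h+1}=\frac{\beta_S}{\alpha_S}\int_0^{y_*}dy\;2\sinh\frac{g\beta_S^2y}{2}\,\big[\mathcal F^S_h\big]_y+\mathcal R^S_{h+1}.\;} \tag{3.6}
$$

The last term involves only proper subsets of $S$:

$$
\mathcal R^S_h=\frac1{\alpha_S}\int_0^{y_*}\!dy\,{\sum}'\!\!\sum_{h'+h''=h}\!\!\beta_I\beta_J\Big[\frac{\sinh(g\beta_S^2y/2)}{\beta_S}\,\mathcal E^I_{h'}\mathcal E^J_{h''}+g\,e^{-g\beta_S^2y/2}\,\alpha_I\mathcal F^I_{h'}\mathcal E^J_{h''}\Big]_y .
$$

For coincident 1/2 BPS loops $y_*=1$, and the flow multiplies every propagator by $t=1-y$. With $k_S=\sum_{i\in S}k_i$, (3.6) becomes

$$
\mathcal F^S_{h+1}(g)=\int_0^1dt\;2\sinh\Big(\frac{gk_S^2}2(1-t)\Big)\mathcal F^S_h(gt)+\mathcal R^S_{h+1}(g). \tag{3.7}
$$

So a hole is added by Okuyama's kernel, taken at the total winding number. For one loop $\mathcal R=0$, and $k_S=1$ gives (1.2).

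As an example, take $S=\{1,2\}$. The first step of the recursion gives

$$
\mathcal E^S_0=e^{g(\alpha_1\beta_1+\alpha_2\beta_2)/2}\big(e^{g\beta_1\alpha_2}-1\big),\qquad
\mathcal F_0^S=\frac{4\sinh(g\beta_1\alpha_S/2)\,\sinh(g\alpha_2\beta_S/2)}{g\,\alpha_S\beta_S}.
$$

For coincident loops this is the $N\to0$ result of [7].

For the next step we take $\alpha_i=\beta_i=1$ and use $\mathrm{Ein}(x)=\int_0^x(1-e^{-t})\,dt/t$. The one-loop inputs are

$$
\mathcal E_0=e^{g/2},\quad \mathcal E_1=e^{g/2}\mathrm{Ein}(g),\quad g\mathcal F_0=2\sinh\frac g2,\quad g\mathcal F_1=e^{g/2}\mathrm{Ein}(g)+e^{-g/2}\mathrm{Ein}(-g).
$$

Put $b(g)=4\,\mathrm{Ein}(2g)-\mathrm{Ein}(4g)-2\,\mathrm{Ein}(g)$. Integration by parts in (3.4) and (3.5) gives $\mathcal E_1^S=e^{2g}b(g)-2e^g\mathrm{Ein}(g)$ and

$$
\mathcal F^S_1=\frac{\Phi(g)-\Phi(-g)}{4g},\qquad \Phi(g)=e^{2g}b(g)-2\,\mathrm{Ein}(g). \tag{3.8}
$$

Thus $\mathcal F_0^S=g+\frac13g^3+\frac2{45}g^5+\cdots$ and $\mathcal F_1^S=\frac32g^2+\frac{55}{144}g^4+\cdots$. These five coefficients agree with the small $\lambda$ expansion (4.2) of [5].

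## 4. From $g_s=0$ to Finite $g_s$

### 4.1. Closed form of the kernel

In appendix C we prove that, for every complex $g$ and $|\mathrm{Im}\,x|<\pi$,

$$
e^{gH(x)}=1+\int_0^\infty dp\,\Big[G_-(p,g)\sin xp+G_+(p,g)\,(1-\cos xp)\Big], \tag{4.1}
$$

where

$$
G_-(p,g)=K(p,g)-K(p,-g),\qquad G_+(p,g)=-i\big[K(p,g)+K(p,-g)\big]. \tag{4.2}
$$

The function $K$ is

$$
\boxed{\;K(p,g)=\varphi(p,g)+\frac{ig}2\int_0^\infty dq\,W_0(2igq)\,\varphi(p+q,g),\qquad
\varphi(p,g)=\frac{g\,e^{-g/2}\,{}_1F_1\big(1+\frac{ip}2,2;g\big)}{2\,(e^{\pi p}-1)}.\;} \tag{4.3}
$$

It is entire in $g$. For every $0<\rho<\pi/2$ there is a constant $C_\rho$ such that

$$
|K(p,g)|\le \rho\, e^{C_\rho|g|}\,\frac{e^{\rho p}}{e^{\pi p}-1}\qquad(p>0). \tag{4.4}
$$

The poles of the low order kernels on the imaginary axis were associated in [1] with the discreteness of $N$. Formula (4.3) makes this connection exact: the residue of $\varphi$ at $p=-2im$, $m=1,2,\dots$, is $g/2\pi$ times the Wilson loop of the $U(m)$ theory.

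### 4.2. Powers of $H(x)$

Write $K=\sum_{r\ge1}g^rK_r(p)/r!$. By (4.4) and Cauchy's estimate, we may expand (4.1) in $g$ under the integral. This gives

$$
\begin{aligned}
H(x)^r&=\int_0^\infty dp\,G_r(p)\sin xp, & G_r&=2K_r &&(r\ \text{odd}),\\
H(x)^r&=\int_0^\infty dp\,G_r(p)\,(1-\cos xp), & G_r&=-2iK_r &&(r\ \text{even}).
\end{aligned}\tag{4.5}
$$

This is the representation conjectured in [1].

Every coefficient is a finite combination of polylogarithms. Abbreviate $\mathrm{Li}_j=\mathrm{Li}_j(e^{-\pi p})$ and define the polynomials

$$
Q_b(p)=\sum_{l=1}^b2^{l-1}\binom bl\binom{ip/2-1}{l-1}.
$$

We show in appendix C that

$$
K_r=\frac1{2^{r}}\bigg[Q_r\,\mathrm{Li}_0+\sum_{j=1}^{r-1}\Big(\frac i\pi\Big)^j\mathrm{Li}_j\sum_{l=1}^j\binom rl\binom{j-1}{l-1}(-i\partial_p)^{j-l}Q_{r-l}\bigg]. \tag{4.6}
$$

For $r\le3$ this reproduces the kernels of [1]. For $r=4$ it gives

$$
G_4=\frac16\bigg[\Big(p-\frac{p^3}8\Big)\mathrm{Li}_0+3\Big(1-\frac{p^2}2\Big)\frac{\mathrm{Li}_1}\pi-\frac{15p}2\,\frac{\mathrm{Li}_2}{\pi^2}-15\,\frac{\mathrm{Li}_3}{\pi^3}\bigg]. \tag{4.7}
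$$

The last two terms correct those printed in [1]. As a check, the limit $x\to\infty$ of (4.5) requires $\int_0^\infty G_4\,dp=1/16$. Using $\int_0^\infty p^l\,\mathrm{Li}_j\,dp=l!\,\zeta(j+l+1)/\pi^{l+1}$, one finds that (4.7) satisfies this and the printed expression does not.

### 4.3. The integral transformation

We start from the contour integral proved in [1],

$$
W(\lambda,g)=2\oint_{z=0}\frac{dz}{2\pi i}\,e^{\frac12(\lambda z+1/z)}\,e^{gH(gz)}. \tag{4.8}
$$

It extends from integer $N$ to all complex $\lambda$ and $g$, because both sides are entire and their coefficients in $g$ are polynomials in $N$. Without the last factor, the integral equals $W_0(\lambda)$.

Take a circle on which $|gz|\le1$, and insert (4.1) with $x=gz$. By (4.4) with $\rho=1$, the double integral is dominated by a constant times $p\,e^{2p}/(e^{\pi p}-1)$. This bound is integrable, and it is uniform for $(\lambda,g)$ in compact sets. We may therefore integrate over $z$ first. The factors $e^{\pm igzp}$ shift $\lambda$ by $\pm2igp$, and we get

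$$
W(\lambda,g)=W_0(\lambda)+\int_0^\infty dp\sum_\pm G_\pm(p,g)\,W_\pm(\lambda,gp), \tag{4.9}
$$

where, as in [1],

$$
W_-(\lambda,\eta)=\frac{W_0(\lambda+2i\eta)-W_0(\lambda-2i\eta)}{2i},\qquad
W_+(\lambda,\eta)=W_0(\lambda)-\frac{W_0(\lambda+2i\eta)+W_0(\lambda-2i\eta)}2 .
$$

Since $\kappa$ is bounded on $\Gamma_S$, we can substitute (4.9) into (2.8):

$$
\boxed{\;W_S(\lambda,g)=\int_{\Gamma_S}\!d\nu\prod_{r}2\sinh\frac{g\omega_r}2\,\bigg[W_0(\kappa\lambda)+\int_0^\infty\! dp\sum_\pm G_\pm(p,\kappa g)\,W_\pm(\kappa\lambda,\kappa gp)\bigg].\;} \tag{4.10}
$$

This holds, with absolute convergence, for every nested family and all complex $\lambda$ and $g$.

The planar correlator is the leading term $g^{|S|-1}\int d\nu\,\prod_r\omega_r\,W_0(\kappa\lambda)$. The string coupling is thus turned on by two operations under this integral. Each $g\omega_r$ is replaced by $2\sinh(g\omega_r/2)$, and $W_0$ is transformed with the kernel (4.2).

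## 5. Discussions

Both properties found in [1] for one circular loop hold for all nested families. In particular they hold for all correlators of coincident 1/2 BPS loops.

The origin of the hole recursion was posed as a question in [1]. Within the matrix model, our derivation gives an answer. Shrinking the last loop is a flow of the Toda hierarchy, and $gN$ is the background value of one of its fields. Expanding the flow equations in this background adds one hole at a time. For one loop, (3.2) reduces to Kummer's equation, which is equivalent to the Harer–Zagier recursion [18,19]. The system (3.2) extends that recursion to many traces and to a chain of matrices. We have no worldsheet derivation of it in $AdS_5\times S^5$.

Nesting was used in an essential way. Three loops bounding disjoint discs are also described by a Gaussian model [14], but their propagators do not factorize as in (2.1), and the representation (2.3) is not available. Whether a closed hole recursion exists in that case remains open.

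## Appendix A. Determinant Representation

Here we derive (2.3), using the standard fermion description of matrix quantum mechanics [20]. For coincident loops, this formula is the starting point of [5].

Take matrix oscillators with $[\mathsf A_{ab},\mathsf A^\dagger_{cd}]=g\,\delta_{ad}\delta_{bc}$, and put $M_i=\alpha_i\mathsf A^\dagger+\beta_i\mathsf A$. The entries of each $M_i$ commute with one another. By Wick's theorem, the vacuum expectation value of the ordered product $\prod_i(1+\epsilon_i\mathrm{Tr}\,e^{M_i})$ is computed with the propagators (2.1). It therefore equals $\exp(N\sum_S\epsilon_SW_S)$.

First suppose that $(\alpha_i,\beta_i)=k_i(e^{\tau_i},e^{-\tau_i})$. Then

$$
M_i=k_i\,e^{\tau_i\mathsf H}(\mathsf A+\mathsf A^\dagger)\,e^{-\tau_i\mathsf H},
$$

where $\mathsf H$ is the number operator. All states that occur are $U(N)$ singlets. Multiplication by the Vandermonde determinant maps singlets to states of $N$ free fermions. It maps $\mathsf H$ to the sum of their number operators, up to a constant, and the vacuum to the state in which the levels $0,\dots,N-1$ are filled.

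Under this map $\mathrm{Tr}\,e^{M_i}$ becomes the one-body operator built from $D(v_i)$. Because $\epsilon_i^2=0$, the operator $1+\epsilon_i\mathrm{Tr}\,e^{M_i}$ becomes $(1+\epsilon_iD(v_i))^{\otimes N}$. The expectation value of $T^{\otimes N}$ in the filled state is $\det_NT$.

Passing from the orthonormal basis to the basis $x^m$ is a diagonal conjugation, which does not change $\det_NT$. Finally, each order of (2.3) is polynomial in the $\alpha_i$ and $\beta_i$, so the identity holds for all their values.

## Appendix B. The Flow Equations

Introduce formal variables $u,t_1,t_2$, put $\chi(x)=t_1x+t_2x^2$, and consider

$$
\mathcal T=e^{ua}\,T\,e^{\chi(a^\dagger)}=\mathcal T_-\mathcal T_+ .
$$

As before, $\mathcal T_+$ is upper triangular with unit diagonal. Let $d_m$ be the diagonal entries of $\mathcal T_-$, and set

$$
f=\log\det\nolimits_N\mathcal T,\qquad w=\log d_N=f|_{N+1}-f|_N .
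$$

On $f$ and $w$, the subscripts $1,2,u$ denote derivatives with respect to $t_1,t_2,u$.

Define $X=\mathcal T_+a^\dagger\mathcal T_+^{-1}$ and $P=\mathcal T_-^{-1}a\,\mathcal T_-$. Below the diagonal, the only nonzero entries of $X$ are $X_{m+1,m}=1$. Above the diagonal, the only nonzero entries of $P$ are

$$
R_m\equiv P_{m-1,m}=gm\,\frac{d_m}{d_{m-1}} .
$$

Differentiating the decomposition gives

$$
\mathcal T_-^{-1}\partial_{t_j}\mathcal T_-+\partial_{t_j}\mathcal T_+\,\mathcal T_+^{-1}=X^j,\qquad
\mathcal T_-^{-1}\partial_u\mathcal T_-+\partial_u\mathcal T_+\,\mathcal T_+^{-1}=P .
$$

The diagonal and strictly upper parts of these equations imply

$$
\partial_{t_j}\log d_m=(X^j)_{mm},\qquad \partial_{t_1}X=[X_{>0},X],\qquad\partial_uX^j=[P_{>0},X^j].
$$

In particular, $f_j=\mathrm{Tr}_NX^j$.

For a strictly upper triangular matrix $Z$ and any $Z'$, we have $\mathrm{Tr}_N[Z,Z']=\sum_{m<N\le l}Z_{ml}Z'_{lm}$. With $b_m=X_{mm}$ and $r_m=X_{m-1,m}$, it follows that

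$$
\begin{gathered}
f_{11}=r_N,\qquad f_{u1}=R_N,\qquad f_{u2}=R_N(b_N+b_{N-1}),\\
w_1=b_N,\qquad w_2=b_N^2+r_N+r_{N+1},\qquad \partial_{t_1}R_N=R_N(b_N-b_{N-1}).
\end{gathered}
$$

We eliminate $b_{N-1}$ with the last relation, and $r_{N+1}$ with $r_{N+1}=r_N+w_{11}$. The result is

$$
w_2=w_1^2+w_{11}+2f_{11},\qquad f_{u2}=2f_{u1}w_1-f_{u11}. \tag{B.1}
$$

It remains to express $f$ through Wilson loops. The minor $\det_N$ is unchanged when we multiply on the left by a lower triangular matrix, or on the right by an upper triangular one, provided its diagonal is one. Multiply $\mathcal T$ on the right by $e^{-ua}$ and on the left by $e^{\chi(gu)-\chi(a^\dagger+gu)}$. The product is

$$
e^{\chi(gu)}\,\mathcal U^{-1}T\,\mathcal U,\qquad \mathcal U=e^{-ua}e^{\chi(a^\dagger+gu)} .
$$

This conjugation sends

$$
a^\dagger\to a^\dagger+gu,\qquad a\to a+gt_1+2gt_2(a^\dagger+gu).
$$

Applying (2.3) to the conjugated matrix, we find

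$$
f=N\chi(gu)+N\sum_S\epsilon_S\,e^{gu\alpha_S+g(t_1+2gut_2)\beta_S}\,W_S(\alpha+2gt_2\beta,\beta). \tag{B.2}
$$

The function $w$ is given by the same expression, with the two prefactors $N$ removed and $W_S$ replaced by $V_S$.

At $u=t_1=t_2=0$, the only $\epsilon$-independent term among the derivatives in (B.1) is $f_{u1}=gN$. The coefficients of $\epsilon_S$ are

$$
\begin{gathered}
w_1:\ g\beta_SV_S,\qquad w_{11}:\ g^2\beta_S^2V_S,\qquad w_2:\ 2g\nabla V_S,\qquad f_{11}:\ Ng^2\beta_S^2W_S,\\
f_{u1}:\ Ng^2\alpha_S\beta_SW_S,\qquad f_{u11}:\ Ng^3\alpha_S\beta_S^2W_S,\qquad f_{u2}:\ 2Ng^2\nabla(\alpha_SW_S).
\end{gathered}
$$

Substituting them into (B.1), and dividing the two equations by $2g$ and $2Ng^2$ respectively, gives (3.2).

## Appendix C. Integral Representation of $e^{gH(x)}$

The function $H$ is odd, and its only singularities are poles at $i\pi m$, $m\ne0$. Outside the discs of radius $\rho<\pi/2$ around these poles, it is bounded by a constant $C_\rho$. For $p>0$, define

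$$
K(p,g)=\sum_{m\ge1}\operatorname*{Res}_{\xi=i\pi m}e^{ip\xi+gH(\xi)} . \tag{C.1}
$$

Estimating each residue on the boundary of its disc gives (4.4). It also shows that $K$ is entire in $g$.

**Derivation of (4.1).** Fix $x$ with $|\mathrm{Im}\,x|<\pi$, and choose $\rho<\pi-|\mathrm{Im}\,x|$. On the circles $|\xi|=\pi(m+\frac12)$, the function

$$
e^{gH(\xi)}\Big(\frac1{\xi-x}-\frac1\xi\Big)
$$

is $O(|\xi|^{-2})$, so its residues sum to zero. The residues at $\xi=x$ and $\xi=0$ add up to $e^{gH(x)}-1$.

On the circles around the poles in the upper half plane,

$$
\frac1{\xi-x}-\frac1\xi=-i\int_0^\infty dp\,e^{ip\xi}\,(e^{-ipx}-1).
$$

The lower half plane gives the same contribution with $(g,x)\to(-g,-x)$, as one sees by sending $\xi\to-\xi$. The estimate that led to (4.4), together with $|e^{\pm ipx}-1|\le p|x|e^{p|\mathrm{Im}\,x|}$, allows us to exchange the sum and the integrals. Hence

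$$
e^{gH(x)}=1+i\int_0^\infty dp\,\Big[K(p,g)(e^{-ipx}-1)+K(p,-g)(e^{ipx}-1)\Big],
$$

which is (4.1) with (4.2).

**Derivation of (4.3).** Rescaling the variable in (4.8) and putting $N=ip/2$ gives

$$
\operatorname*{Res}_{\xi=0}e^{ip\xi+\frac g2\coth\xi}=\frac g2\,e^{-g/2}\,{}_1F_1\Big(1+\frac{ip}2,2;g\Big).
$$

Since $\coth$ has period $i\pi$, it follows that

$$
\sum_{m\ge1}\operatorname*{Res}_{\xi=i\pi m}e^{ip\xi+\frac g2\coth\xi}=\varphi(p,g).
$$

The remaining factor of $e^{gH(\xi)}$ is $e^{-g/2\xi}$. For $\mathrm{Im}\,\xi>0$, termwise integration of $W_0(\lambda)=\sum_j(\lambda/4)^j/\big(j!(j+1)!\big)$ shows that

$$
e^{-g/2\xi}=1+\frac{ig}2\int_0^\infty dq\,W_0(2igq)\,e^{iq\xi}.
$$

Inserting this into (C.1) gives (4.3). The exchange of sum and integral is allowed because $|W_0(2igq)|\le e^{\sqrt{2|g|q}}$, while $|e^{iq\xi}|\le e^{-(\pi m-\rho)q}$ on the $m$-th circle.

**Derivation of (4.6).** By (C.1), with $\xi=i\pi m+s$,

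$$
K_r=2^{-r}\sum_{m\ge1}e^{-\pi mp}\operatorname*{Res}_{s=0}\,e^{ips}\Big(\coth s-\frac1{s+i\pi m}\Big)^r .
$$

Expand the $r$-th power binomially. For $l\ge1$, use

$$
\Big(\frac{-1}{s+i\pi m}\Big)^l=\sum_{j\ge l}\binom{j-1}{l-1}\Big(\frac i{\pi m}\Big)^js^{j-l}.
$$

The sum over $m$ produces $\mathrm{Li}_j(e^{-\pi p})$, and each power of $s$ acts as $-i\partial_p$. The terms with $j\ge r$ have no pole. Finally, the substitution $e^{2s}=1+\zeta$ gives

$$
\operatorname*{Res}_{s=0}e^{ips}\coth^bs=\frac12\operatorname*{Res}_{\zeta=0}\,(1+\zeta)^{ip/2-1}\Big(1+\frac2\zeta\Big)^b=Q_b(p),
$$

and (4.6) follows.

## References

1. K. Okuyama, "'t Hooft Expansion of 1/2 BPS Wilson Loop," hep-th/0607131.
2. J. K. Erickson, G. W. Semenoff and K. Zarembo, "Wilson loops in N=4 supersymmetric Yang-Mills theory," Nucl. Phys. B **582** (2000) 155.
3. N. Drukker and D. J. Gross, "An exact prediction of N=4 SUSYM theory for string theory," J. Math. Phys. **42** (2001) 2896.
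4. V. Pestun, "Localization of gauge theory on a four-sphere and supersymmetric Wilson loops," Commun. Math. Phys. **313** (2012) 71.
5. K. Okuyama, "Connected correlator of 1/2 BPS Wilson loops in N=4 SYM," arXiv:1808.10161.
6. W. Mück, "Exact 1/N expansion of Wilson loop correlators in N=4 Super-Yang-Mills theory," arXiv:2105.01003.
7. E. Brézin and S. Hikami, "Vertices from replica in a random matrix theory," arXiv:0704.2044.
8. B. Dubrovin and D. Yang, "Generating series for GUE correlators," arXiv:1604.07628.
9. A. Morozov and Sh. Shakirov, "Exact 2-point function in Hermitian matrix model," arXiv:0906.0036.
10. M. Beccaria and A. A. Tseytlin, "On the structure of non-planar strong coupling corrections to correlators of BPS Wilson loops and chiral primary operators," arXiv:2011.02885.
11. A. Morozov and K. Okuyama, "Group character averages via a single Laguerre," arXiv:2602.16088.
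12. S. Giombi, V. Pestun and R. Ricci, "Notes on supersymmetric Wilson loops on a two-sphere," arXiv:0905.0665.
13. N. Drukker, S. Giombi, R. Ricci and D. Trancanelli, "Supersymmetric Wilson loops on $S^3$," arXiv:0711.3226.
14. S. Giombi and V. Pestun, "Correlators of Wilson loops and local operators from multi-matrix models and strings in AdS," arXiv:1207.7083.
15. O. Kopelevitch, "A convergent 1/N expansion for GUE," arXiv:1609.04414.
16. K. Ueno and K. Takasaki, "Toda lattice hierarchy," Adv. Stud. Pure Math. **4** (1984) 1.
17. A. Fu and D. Yang, "The matrix-resolvent method to tau-functions for the nonlinear Schrödinger hierarchy," arXiv:2201.11020.
18. J. Harer and D. Zagier, "The Euler characteristic of the moduli space of curves," Invent. Math. **85** (1986) 457.
19. U. Haagerup and S. Thorbjørnsen, "Random matrices with complex Gaussian entries," Expo. Math. **21** (2003) 293.
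20. E. Brézin, C. Itzykson, G. Parisi and J.-B. Zuber, "Planar diagrams," Commun. Math. Phys. **59** (1978) 35.
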